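\documentclass[10pt]{scrartcl}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\lra}{\longrightarrow}
\newcommand{\an}{\mathrm{an}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\lalg}{\mathrm{lalg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A direct proof of the adjunction at critical points}
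\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ding's adjunction theorem for the Jacquet-Emerton functor near critical points of the eigencurve. The morphism out of the principal series is written down as a power series. Emerton's general adjunction formula is not used.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $f$ be a newform of weight $k+2\geq 2$ and level $\Gamma_1(N)$ with $p\nmid N$, and let $\alpha$ be a root of its Hecke polynomial at $p$. The refinement $f_\alpha$ defines a point $z$ of the eigencurve, called \emph{critical} if it has a companion point. Two-variable $p$-adic $L$-functions near critical points were constructed by Bella\"iche \cite{Bel} using modular symbols (see \cite{BB} for another construction). Ding \cite{Ding} obtained such functions from completed cohomology, extending Emerton's method \cite{Em05}, \cite[\S~4.5]{EmInt}.

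The main result of \cite{Ding} is the adjunction theorem behind this construction. Let $V$ be the space of locally analytic vectors in completed cohomology, $\cM$ the sheaf on the eigencurve attached to the Jacquet module $J_B(V)$, and $\cU$ a small neighborhood of $z$. There is a natural map $\eta:\cM(\cU)^\vee_b\to J_B(V)$. Ding determines the endomorphisms $\gamma$ for which $\eta\circ\gamma$ comes from a $\GL_2(\Q_p)$-equivariant map
\[
\big(\Ind_{\overline B}^{\GL_2(\Q_p)}\cM(\cU)^\vee_b\otimes\delta_B^{-1}\big)^{\an}\lra V
\]
\cite[Thm.~3.2]{Ding}. He then shows that one may take $\gamma=r^{e-1}$, where $r$ is a uniformiser at $z$ and $e$ is the ramification index over weight space \cite[Thm.~4.2]{Ding}. His proof is a reduction to \cite[Thm.~0.13]{EmII}, the main theorem of Emerton's second paper on Jacquet modules. The reduction consists in checking that the source is allowable, that the map is balanced, and that Emerton's subrepresentation $I_{\overline B}^G$ is the whole induction. The adjunction formulas of Breuil \cite{Br} and Bergdall--Chojecki \cite{BC} also rest on \cite{EmII}.

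We prove both of Ding's statements, under the same hypotheses, without that theorem or those notions (Theorems \ref{thm:adj} and \ref{thm:pole}). Let $v(u)\in V$ be the prescribed image of the constant function $u$ on $\Z_p$, and let $h,X\in\mathfrak{sl}_2$ be the usual diagonal and lowering elements. Equivariance forces the rule
\[
\sum_l u_lx^l\longmapsto \sum_l X^l\,v(\Delta_l^{-1}u_l),\qquad \Delta_l=h(h-1)\cdots(h-l+1).
\]
Because the weight varies in a family, $h-a$ is surjective for \emph{every} $a\in\Z_p$. Compactness of $\Z_p$ then gives right inverses of the $\Delta_l$ of norm at most $C^l$, so the rule makes sense for series with a large radius of convergence. Every locally analytic function is a finite sum of translates of such series. Only two relations have to be checked, and they can be checked on translates of constant functions, where they are hypotheses on $v$.

Several ingredients are borrowed. The formula for $X^l$ on constant functions, the use of the surjectivity of $\Delta_l$, and the argument with companion points in Lemma \ref{lem:cl} come from \cite[Lem.~4.5.12]{EmInt} and \cite[Prop.~4.4.4]{EmI}. Lemma \ref{lem:glue} is an overconvergent $\GL_2$ variant of the Kohlhaase--Schraen presentation of principal series \cite{KS}; Strauch--Wu \cite{SW} study related presentations in integral weights. Gaining convergence by applying $\diag(p,1)$ is a familiar device (cf.\ \cite{EmI,EmII,PS}). The passage from Theorem \ref{thm:adj} to Theorem \ref{thm:pole} follows the freeness argument of \cite{Bel} and \cite{Ding}. All of these steps are proved below. Our contribution is the direct construction in Proposition \ref{prop:loc}.

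In \S~\ref{sec:eig} we describe the setting and state the standard facts we use. The adjunction is proved in \S~\ref{sec:adj}. In \S~\ref{sec:L} we apply it at the point attached to $f_\alpha$ and recover the two-variable $p$-adic $L$-functions.

\subsection{Notations}
Coefficients lie in a sufficiently large finite extension $E$ of $\Q_p$. We write $G=\GL_2(\Q_p)$, and $B$, $\overline B$, $T$ for its upper triangular, lower triangular and diagonal subgroups. Put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar n(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\quad
t=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
the last two being viewed in the Lie algebra. Let $N_0=n(\Z_p)$, $T^+=\{\diag(a,d):|a|\leq|d|\}$ and $\delta_B(\diag(a,d))=|a/d|$. For $m\geq1$, let $I_m$ be the product of the center of $G$ with the group of matrices in $\GL_2(\Z_p)$ that are upper triangular modulo $p^m$. Square brackets denote eigenspaces or kernels, and $(-)^\vee_b$ is the strong dual.

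\section{Eigencurves}\label{sec:eig}
\subsection{Completed cohomology and Jacquet modules}
Fix a tame level $K^p$, a commutative algebra $\cH^p$ of Hecke operators of level $K^p$ containing the spherical ones, and an absolutely irreducible two-dimensional mod $p$ representation $\overline\rho$ of $\Gal_\Q$. The completed cohomology $\Pi=\widetilde H^1_{\text{\'et},c}(K^p,E)_{\overline\rho}$ is a unitary Banach representation of $G$ with a commuting action of $\cH^p$. Put $V=\Pi^{\an}$. The archimedean Hecke operator splits it as $V^+\oplus V^-$.

The monoid $T^+$ acts on $V^{N_0}$ by $s*w=\sum_{n\in N_0/sN_0s^{-1}}nsw$. If $W$ is a representation of $T$, we call a continuous linear map $v:W\to V^{N_0}$ a \emph{Hecke map} if
\[
v(su)=s*v(u)\qquad(s\in T^+,\ u\in W).
\]
The Jacquet module $J_B(V)$ is the finite slope part of $V^{N_0}$, and has the following universal property \cite[Prop.~3.2.4]{EmI}. Let $W$ be a locally analytic representation of $T$ of compact type which is an increasing union of $T$-stable Banach spaces. Then composition with the canonical lifting $J_B(V)\to V^{N_0}$ is a bijection
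\begin{equation}\label{eq:univ}
\{\text{continuous $T$-maps }W\otimes\delta_B\to J_B(V)\}\xrightarrow{\ \sim\ }\{\text{Hecke maps }W\to V^{N_0}\}.
\end{equation}
This holds, functorially, for any locally analytic representation of $G$ of compact type in place of $V$.

In \S~\ref{sec:L} we also use the description of the locally algebraic vectors. By \cite[Cor.~2.2.18, (4.3.4)]{EmInt}, \cite[Prop.~4.3.6]{EmI} and the Eichler--Shimura isomorphism, one has over $\overline E$
\begin{equation}\label{eq:lalg}
J_B(V^{\pm,\lalg})\cong\bigoplus_\pi(\pi^{\infty,p})^{K^p}\otimes J(\pi_p)\otimes\chi_\pi .
\end{equation}
Here $\pi$ runs once through the cohomological cuspidal automorphic representations with residual representation $\overline\rho$, $J(\pi_p)$ is the usual Jacquet module, and $\chi_\pi$ is an algebraic character of $T$.

\subsection{The eigencurve}\label{sec:nbhd}
We follow \cite[\S\S~2.3, 4.4]{EmInt}. The dual of $J_B(V)$ is the space of sections of a coherent sheaf on the eigensurface $\cS$. The points of $\cS$ are the systems of eigenvalues $(\chi,\lambda)$ of $T\times\cH^p$ on $J_B(V)$, and the fibers of the sheaf are dual to the eigenspaces. The eigencurve $\cC\subset\cS$ is the locus where $\chi$ is trivial on $\diag(\Z_p^\times,1)$. We write $\cM=\cM^+\oplus\cM^-$ for the restriction of the sheaf to $\cC$.

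Restricting $\chi$ to $\diag(1,\Z_p^\times)$ gives a map $\kappa$ from $\cC$ to the space $\cW$ of characters of $\Z_p^\times$. The operator $h$ is the transpose of multiplication by a function on $\cW$, namely minus the weight, which we also call $h$. On each component of $\cW$ it is a non-zero multiple of the logarithm, so the functions $h-a$ have only simple zeros. A point $(\chi,\lambda)$ of $\cC$ at which $h=k\in\Z_{\geq0}$ \emph{has a companion} if $(\chi\cdot(x^{-k-1}\otimes x^{k+1}),\lambda)\in\cS$.

Fix an $E$-point $z$ of $\cC$ with $h(z)=k\in\Z_{\geq0}$. The setting of \cite[\S~3]{Ding} is an open neighborhood $\cU$ of $z$ with the following properties.
\begin{itemize}
\item[(U1)] $\kappa$ induces a finite map from $\cU$ to a strictly quasi-Stein open subset $\cV$ of an affinoid open of $\cW$, and $\kappa_*(\cM|_\cU)$ is locally free.
\item[(U2)] $z$ is the only zero of $h-k$ on $\cU$.
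\item[(U3)] No point of $\cU\setminus\{z\}$ has a companion (cf.\ \cite[Prop.~4.5.5]{EmInt}).
\end{itemize}
Put $D=\cM(\cU)^\vee_b\otimes\delta_B^{-1}$. Let $\eta:D\otimes\delta_B\to J_B(V)$ be the transpose of restriction to $\cU$, and let $v_0:D\to V^{N_0}$ be the corresponding Hecke map. A vector $u\in D$ is \emph{classical} if $\eta(u)\in J_B(V^{\lalg})$. For an integer $k'$, the space $D[h=k']$ is dual to $\cM(\cU)/(h-k')$. It is finite dimensional, and after twisting by $\delta_B$ its systems of eigenvalues are zeros of $h-k'$ on $\cU$.

\section{Adjunctions}\label{sec:adj}
For a locally analytic representation $W$ of $T$, put $I(W)=(\Ind_{\overline B}^GW)^{\an}$, with $G$ acting by right translation. We write $F(x)$ for $F(n(x))$, so that $x$ is a coordinate on $\overline B\backslash G=\bP^1(\Q_p)$ and
\begin{equation}\label{eq:act}
(gF)(x)=\diag\Big(a+cx,\frac{\det g}{a+cx}\Big)\,F\Big(\frac{b+dx}{a+cx}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
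\end{equation}
Let $G$ act on $\bP^1(\Q_p)$ so that $\operatorname{supp}(gF)=g\cdot\operatorname{supp}(F)$. We call the sets $g\cdot\Z_p$ \emph{discs}. They are the balls of $\Q_p$ and their complements, and the stabiliser of $\Z_p$ is $I_1$.

The elements of $I(W)$ supported on $\Z_p$ form the space $C^{\la}(\Z_p,W)$. Let $\varphi(u)$ be the one with constant value $u$ on $\Z_p$. Then $\varphi:W\to I(W)^{N_0}$ is a Hecke map; it is the one defining the canonical map $W\otimes\delta_B\to J_B(I(W))$. Any $F\in C^{\la}(\Z_p,W)$ has a \emph{subdivision}
\begin{equation}\label{eq:sub}
F=\sum_{i=0}^{p-1}b_iF_i,\qquad b_i=n(i)t,\quad F_i(x)=t^{-1}F(px-i)\quad(x\in\Z_p).
\end{equation}
The first equation determines the $F_i\in C^{\la}(\Z_p,W)$, since the discs $b_i\cdot\Z_p=-i+p\Z_p$ are disjoint.

In the next two statements, $W$ is a Banach space on which $T$ acts by a locally analytic homomorphism into the units of the Banach algebra $\End(W)$. Put $\Delta_l=h(h-1)\cdots(h-l+1)$, with $\Delta_0=1$. Expanding $\exp(h\log(1+y))$, we find $0<\varepsilon<1$ such that $\|\Delta_l/l!\|\varepsilon^l\to0$ and, on $W$,
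\begin{equation}\label{eq:binom}
\diag\big(1+y,(1+y)^{-1}\big)=\sum_{l\geq0}\frac{y^l}{l!}\Delta_l\qquad(|y|\leq\varepsilon).
\end{equation}
For $R\geq1$ consider the Banach space
\[
A_R=\Big\{\sum_{l\geq0}u_lx^l:\ u_l\in W,\ \|u_l\|R^l\to0\Big\}\subset C^{\la}(\Z_p,W).
\]
The maps $F\mapsto F_i$ are continuous endomorphisms of $A_R$. If $p^{-m}R\leq\varepsilon$, then so are the elements of $I_m$. Indeed, the substitution in (\ref{eq:act}) then preserves the rigid disc $|x|\leq R$, and the diagonal factor is analytic on it by (\ref{eq:binom}).

\begin{lemma}\label{lem:glue}
Suppose $p^{-m}R\leq\varepsilon$. Let $\Lambda:A_R\to V$ be a continuous linear map such that, for all $F\in A_R$,
\begin{equation}\label{eq:rel}
\Lambda(gF)=g\Lambda(F)\quad(g\in I_m),\qquad\qquad\Lambda(F)=\sum_ib_i\Lambda(F_i).
\end{equation}
Then $\Lambda$ extends uniquely to a continuous $G$-map $\Phi:I(W)\to V$.
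\end{lemma}

\begin{proof}
As $\bP^1(\Q_p)\setminus\Z_p$ is a disc, $I(W)$ is the direct sum of $C^{\la}(\Z_p,W)$ and one translate of it. Moreover $C^{\la}(\Z_p,W)$ is the inductive limit of the Banach spaces $C_j$ of functions analytic on the cosets of $p^j\Z_p$. If $p^{\nu-j}\geq R$, then subdividing $F\in C_j$ a total of $\nu$ times gives pieces $t^{-\nu}F(p^\nu x-i)$ that lie in $A_R$ and depend continuously on $F$. We are therefore forced to put
\[
\Phi\Big(\sum gF\Big)=\sum g\Lambda(F)
\]
for every finite family of \emph{terms} $(g,F)\in G\times A_R$. If well defined, this map is continuous and $G$-equivariant.

Suppose then that $\sum gF=0$. Call $g\cdot\Z_p$ the disc of the term $(g,F)$. Subdividing a term, that is, replacing it by the $p$ terms $(gb_i,F_i)$, changes neither $\sum gF$ nor $\sum g\Lambda(F)$. Any partition of a disc into discs arises by repeated subdivision, as one sees by translating to $\Z_p$. For large $j$, each of our discs is partitioned by fibers of $\bP^1(\Q_p)\to\bP^1(\Z/p^j)$, and these fibers are discs. So we may assume that the discs of any two terms are equal or disjoint.

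Now subdivide every term $m$ more times. The discs remain equal or disjoint, because $I_1$ permutes the cosets of $p^m\Z_p$ in $\Z_p$. Suppose two new terms have the same disc. Their group elements are $gnt^m$ and $g'n't^m$, where $n,n'\in N_0$ and $g\cdot\Z_p=g'\cdot\Z_p$. Hence
\[
(gnt^m)^{-1}g'n't^m\in I_1\cap t^{-m}I_1t^m\subset I_m.
\]
By $I_m$-equivariance we can merge all terms with the same disc into one, without changing either sum. The discs are then disjoint, so every $F$ is zero and $\sum g\Lambda(F)=0$.
\end{proof}

\begin{proposition}\label{prop:loc}
Suppose that $h-a$ is surjective on $W$ for all $a\in\Z_p$, and let $v:W\to V^{N_0}$ be a Hecke map. There is a continuous $G$-map $\Phi:I(W)\to V$ with $\Phi\circ\varphi=v$ if and only if
\begin{equation}\label{eq:cond}
X^{j+1}v\big(W[h=j]\big)=0\qquad\text{for all }j\in\Z_{\geq0}.
\end{equation}
Such a map is unique.
\end{proposition}

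\begin{proof}
The space $V$ is the inductive limit of the Banach spaces of vectors analytic under the principal congruence subgroups. As $W$ is a Banach space, $v$ factors continuously through one of them, say $V_0$ \cite[Cor.~8.9]{Sch}. On $V_0$ the operator $X$ is bounded, and $\bar n(y)=\exp(yX)$ for small $y$. Together with (\ref{eq:act}) and (\ref{eq:binom}) this gives, for all $y$ in a neighborhood of $0$ independent of $u$,
\begin{equation}\label{eq:taylor}
\bar n(y)\varphi(u)=\sum_l\frac{y^l}{l!}\,(\Delta_lu)\,x^l,\qquad\qquad
\bar n(y)v(u)=\sum_l\frac{y^l}{l!}\,X^lv(u).
\end{equation}
So $\Phi$ must send $(\Delta_lu)x^l$ to $X^lv(u)$. Taking $l=j+1$ shows that (\ref{eq:cond}) is necessary. As $\Delta_l$ is surjective, $\Phi$ is determined on polynomials, hence on $A_R$, hence on $I(W)$. We now assume (\ref{eq:cond}) and construct $\Phi$.

Step (a): the map $\Lambda$. A continuous surjection of $E$-Banach spaces has a continuous linear section, since the target has an orthonormal basis for an equivalent norm. Let $\sigma$ be a section of $h-a$. For $|a'-a|\,\|\sigma\|<1$, the operator $\sigma(1+(a-a')\sigma)^{-1}$ is a section of $h-a'$ of the same norm. By compactness of $\Z_p$, all the $h-a$ have sections of norm at most some constant $C$. Thus $\Delta_l$ has a section $S_l$ with $\|S_l\|\leq C^l$. Choose $R\geq\max(1,C\|X\|_{V_0})$. Then
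\[
\Lambda\Big(\sum_lu_lx^l\Big)=\sum_lX^lv(S_lu_l)
\]
defines a continuous map $A_R\to V_0$. By (\ref{eq:cond}), $X^l\circ v$ kills $\ker\Delta_l=\bigoplus_{0\leq j<l}W[h=j]$, so $\Lambda((\Delta_lu)x^l)=X^lv(u)$. Choose $m$ such that $p^{-m}R\leq\varepsilon$ and (\ref{eq:taylor}) holds on $p^m\Z_p$. The first series in (\ref{eq:taylor}) then converges in $A_R$, and we get
\[
\Lambda(\bar n(y)\varphi(u))=\bar n(y)v(u)\qquad(y\in p^m\Z_p).
\]

Step (b): the relations (\ref{eq:rel}). Every $g\in I_m$ is a product $\bar n(y)sn$ with $y\in p^m\Z_p$, $n\in N_0$, and $s\in T$ normalising $N_0$. Since $sn\varphi(u)=\varphi(su)$ and $snv(u)=v(su)$, it follows that
\begin{equation}\label{eq:key}
\Lambda(g\varphi(u))=gv(u)\qquad(g\in I_m,\ u\in W).
\end{equation}
The closed span of the vectors $F=\bar n(y)\varphi(u)$ with $y\in p^m\Z_p$ contains their Taylor coefficients in $y$. It thus contains all monomials, and equals $A_R$. So it suffices to check (\ref{eq:rel}) for such $F$. The first relation is immediate from (\ref{eq:key}). For the second, note that
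\[
g_i:=b_i^{-1}\bar n(y)b_i=\begin{pmatrix}1-iy&-i^2y/p\\py&1+iy\end{pmatrix}\in I_m.
\]
Applying $\bar n(y)$ to $\varphi(u)=\sum_ib_i\varphi(t^{-1}u)$ shows that $F_i=g_i\varphi(t^{-1}u)$. Hence
\[
\sum_ib_i\Lambda(F_i)=\sum_ib_ig_i\,v(t^{-1}u)=\bar n(y)\big(t*v(t^{-1}u)\big)=\bar n(y)v(u)=\Lambda(F).
\]
Lemma \ref{lem:glue} now gives $\Phi$.
\end{proof}

So far $\Pi$ could have been any Banach representation of $G$, admissible or not. We return to the setting of \S~\ref{sec:nbhd}.

\begin{lemma}\label{lem:cl}
Let $j\in\Z_{\geq0}$.

(1) A vector $u\in D[h=j]$ is classical if and only if $X^{j+1}v_0(u)=0$.

(2) If no zero of $h-j$ on $\cU$ has a companion, then every vector of $D[h=j]$ is classical.
\end{lemma}

\begin{proof}
(1) The vector $v_0(u)$ is a highest weight vector of weight $(0,-j)$. It is killed by $X^{j+1}$ exactly when it generates a finite dimensional $\mathfrak{gl}_2$-module, that is, when it is locally algebraic. This is the case if $u$ is classical. Conversely, the $u$ for which it holds form a finite dimensional $T^+$-stable, hence $T$-stable, subspace. By (\ref{eq:univ}), $\eta$ maps this subspace into $J_B(V^{\lalg})$.

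(2) In the Verma module of highest weight $(0,-j)$, the vector $X^{j+1}\cdot1$ is singular, hence fixed by $n(\Q_p)$. Thus $n^{-1}X^{j+1}nw=X^{j+1}w$ for $n\in n(\Q_p)$ and any highest weight vector $w\in V$ of this weight. Consequently $X^{j+1}v_0(u)\in V^{N_0}$, and
\[
s*X^{j+1}v_0(u)=(d/a)^{j+1}X^{j+1}v_0(su)\qquad(s=\diag(a,d)\in T^+).
\]
If the finite dimensional space $X^{j+1}v_0(D[h=j])$ is non-zero, it contains an eigenvector for $T^+\times\cH^p$ after a finite extension of $E$. By (\ref{eq:univ}), this eigenvector gives a companion of a zero of $h-j$ on $\cU$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.2]{Ding}}]\label{thm:adj}
Let $\gamma$ be a continuous endomorphism of $\cM(\cU)^\vee_b$ commuting with $T$ and $\cH^p$. The following are equivalent.

(i) There is a continuous $G\times\cH^p$-equivariant map $\Phi:I(D)\to V$ such that the composite
\[
\cM(\cU)^\vee_b\lra J_B(I(D))\xrightarrow{J_B(\Phi)}J_B(V)
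\]
is $\eta\circ\gamma$.

(ii) Every vector of $\gamma(D[h=k])$ is classical.

The map $\Phi$ is then unique. The same holds with $\cM$, $D$, $V$ replaced by $\cM^\pm$, $D^\pm$, $V^\pm$.
\end{theorem}

\begin{proof}
Let $(Y_\nu)$ be a strictly quasi-Stein exhaustion of $\cV$ by affinoids. Put $M_\nu=\cM(\cU\cap\kappa^{-1}Y_\nu)$, and let $W_\nu$ be its Banach dual twisted by $\delta_B^{-1}$. Then $D=\varinjlim W_\nu$ with injective transition maps. Hence $I(D)=\varinjlim I(W_\nu)$, by the definition of the topology on locally analytic functions.

The group $T$ acts on $W_\nu$ through a locally analytic character with values in $\co(\cU\cap\kappa^{-1}Y_\nu)^\times$. For $a\in\Z_p$, the function $h-a$ is injective on the finite projective $\co(Y_\nu)$-module $M_\nu$. Its image is a submodule, hence closed. By the open mapping and Hahn--Banach theorems, $h-a$ is surjective on $W_\nu$. So Proposition \ref{prop:loc} applies to each $W_\nu$, and by uniqueness its conclusion holds for $D$.

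Take $v=v_0\circ\gamma$. By (\ref{eq:univ}), the condition on the composite in (i) says that $\Phi\circ\varphi=v$. As $\gamma$ preserves each $D[h=j]$, Lemma \ref{lem:cl}~(1) shows that (\ref{eq:cond}) holds if and only if $\gamma(D[h=j])$ consists of classical vectors for all $j\geq0$. For $j\neq k$ this is automatic, by (U3) and Lemma \ref{lem:cl}~(2). Finally, for $\tau\in\cH^p$ the $G$-maps $\tau\circ\Phi$ and $\Phi\circ\tau$ agree on $\varphi(D)$, so they are equal. The same argument applies to each sign.
\end{proof}

\section{Two-variable $p$-adic $L$-functions}\label{sec:L}
\subsection{Constructions}
Let $N>1$ be prime to $p$, let $K^p$ be the tame level corresponding to $\Gamma_1(N)$, and let $\cH^p$ be generated by the spherical and diamond operators. Let $f$ be a newform of level $\Gamma_1(N)$ and weight $k+2$ with residual representation $\overline\rho$, and let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$. We take for $z=(\chi_z,\lambda_f)$ the classical point attached to $f_\alpha$, so that $\kappa(z)=x^{-k}$ and $(\chi_z\delta_B^{-1})(t)=\alpha$.

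The statement of the next theorem involves a function $r$ and an integer $e$, which we choose as in \cite[\S~4.1]{Ding}. If $\alpha=\beta$, then $r=1$ and $e=1$. If $\alpha\neq\beta$, then $r\in\co(\cU)$ generates the ideal of $z$, and $e$ is the ramification index of $\kappa$ at $z$. (The existence of $r$ for small $\cU$ is the smoothness of $\cC$ at $z$; see \cite[\S~2.3]{Bel}, and \cite{NT} for the Selmer group hypothesis made there.) In this second case (U2) gives
\begin{equation}\label{eq:ram}
(h-k)\co(\cU)=r^e\co(\cU).
\end{equation}

\begin{proposition}\label{prop:rank}
If $\alpha\neq\beta$, then $\cM^\pm$ is free of rank one near $z$, and the line $D^\pm[r]$ consists of classical vectors.
\end{proposition}

\begin{proof}
By (U1) and (\ref{eq:ram}), the stalk $\cM^\pm_z$ is torsion free over the discrete valuation ring $\co_{\cC,z}$. So $\cM^\pm$ is free near $z$, of rank $d=\dim D^\pm[r]$. By (\ref{eq:lalg}), $f_\alpha$ gives a non-zero classical vector in $D^\pm[r]$. It remains to show that $d\leq1$.

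The characters $x^{-j}$ with $j>k$ accumulate at $\kappa(z)$, and $\kappa$ is finite and flat near $z$. Hence there are points $z'$ above such characters arbitrarily close to $z$. By (U3) and Lemma \ref{lem:cl}~(2), the eigenspace of $z'$ in $J_B(V^\pm)$ is classical. By strong multiplicity one it lies in a single summand of (\ref{eq:lalg}), say that of $\pi$. The eigenspaces of $T$ in the Jacquet module of an irreducible smooth representation of $G$ have dimension at most one. So $d\leq\dim(\pi^{\infty,p})^{K^p}$. The prime-to-$p$ conductor of $\pi$ divides $N$, and by the theory of newforms it suffices to show that it is a multiple of $N$.

This conductor is that of the Galois representation $\rho_{z'}$ \cite{Car}. Its exponent at a prime $q\mid N$ is the Swan conductor plus the codimension of the inertia invariants. The Swan conductor depends only on $\overline\rho$, as wild inertia is pro-$q$. Since $\overline\rho$ is absolutely irreducible, the $\rho_{z'}$ form an analytic family near $z$ \cite{CM}. By semicontinuity of rank, the codimension of the inertia invariants at nearby points is at least its value at $z$. So for $z'$ close to $z$ the conductor is a multiple of that of $f$, which is $N$.
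\end{proof}

\begin{theorem}[{\cite[Thm.~4.2]{Ding}}]\label{thm:pole}
The map $\eta\circ r^{e-1}:\cM^\pm(\cU)^\vee_b\to J_B(V^\pm)$ comes, in the sense of Theorem \ref{thm:adj}~(i), from a unique continuous $G\times\cH^p$-equivariant map
\[
\iota^\pm:\big(\Ind_{\overline B}^G\cM^\pm(\cU)^\vee_b\otimes\delta_B^{-1}\big)^{\an}\lra V^\pm .
\]
\end{theorem}

\begin{proof}
We check condition (ii) of Theorem \ref{thm:adj}. If $\alpha\neq\beta$, then $r^{e-1}D^\pm[h=k]\subset D^\pm[r]$ by (\ref{eq:ram}), and we apply Proposition \ref{prop:rank}.

If $\alpha=\beta$, then $\alpha$ has valuation $(k+1)/2$. A companion of $z$ would give an eigenvector of $w\mapsto t*w$ in $V^{N_0}$ with eigenvalue $p^{-k-1}\alpha$, of absolute value greater than $1$. This is impossible because $\Pi$ is unitary. So Lemma \ref{lem:cl}~(2) applies with $j=k$.
\end{proof}

The last paragraph shows that $\alpha\neq\beta$ whenever $z$ is critical, and we assume $\alpha\neq\beta$ from now on. Shrink $\cU$ and fix an isomorphism $\cM^\pm(\cU)\cong\co(\cU)$. Let $\mu:\Pi\to E$ be the continuous linear form given by the modular symbol $\{\infty\}-\{0\}$ \cite[Prop.~4.2]{Em05}. The composite
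\[
C^{\la}(\Z_p^\times,E)\,\widehat\otimes_E\,\co(\cU)^\vee_b\cong C^{\la}(\Z_p^\times,D^\pm)\subset I(D^\pm)\xrightarrow{\ \iota^\pm\ }V^\pm\xrightarrow{\ \mu\ }E
\]
is a continuous linear form, that is, a function $L^\pm\in\co(\cU\times\cW)$. By the uniqueness of $\iota^\pm$, it is the two-variable $p$-adic $L$-function of \cite[\S~4.1]{Ding}.

\subsection{Properties}
The construction describes $\iota^\pm$ explicitly. For $u\in D^\pm$, $a\in\Z_p$ and $l,\nu\geq0$, translating the function $(\Delta_lt^{-\nu}u)x^l$ by $n(-a)t^\nu$ gives
\begin{equation}\label{eq:mom}
\iota^\pm\big((x-a)^l\,1_{a+p^\nu\Z_p}\,\Delta_lu\big)=p^{\nu l}\,n(-a)\,t^\nu X^l\,v_0(r^{e-1}t^{-\nu}u).
\end{equation}
We note two facts from \cite[\S~4]{Ding} that can be read off from this formula.

\begin{proposition}
(1) If $\psi$ is locally polynomial of degree at most $k$ on $\Z_p^\times$, then $L^\pm(-,\psi)$ vanishes at $z$ to order at least $e-1$.

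(2) The restriction of $\iota^\pm$ to $I(D^\pm[r])\cong I(\chi_z\delta_B^{-1})$ is non-zero.
\end{proposition}

\begin{proof}
(1) We may take $\psi=(x-a)^l1_{a+p^\nu\Z_p}$ with $l\leq k$. Applying $\mu$ to (\ref{eq:mom}) shows that $\Delta_lL^\pm(-,\psi)\in r^{e-1}\co(\cU)$, and $\Delta_l$ does not vanish at $z$.

(2) If $e=1$, then $\iota^\pm\circ\varphi=v_0$ is non-zero on $D^\pm[r]$. If $e\geq2$, choose $u\in D^\pm[r^{e+1}]\setminus D^\pm[r^e]$. Then $\Delta_{k+1}u\in D^\pm[r]$, while $r^{e-1}u$ lies in $D^\pm[h=k]$ but not in $D^\pm[r]$. The map $\eta$ embeds $D^\pm[h=k]$ in the generalized eigenspace of $z$. The classical part of that space is a line, by (\ref{eq:lalg}) and $\alpha\neq\beta$, and this line is $\eta(D^\pm[r])$. So $r^{e-1}u$ is not classical, and Lemma \ref{lem:cl}~(1) gives
\[
\iota^\pm\big((\Delta_{k+1}u)\,x^{k+1}\big)=X^{k+1}v_0(r^{e-1}u)\neq0.\qedhere
\]
\end{proof}

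\begin{thebibliography}{99}
\bibitem{Bel} J.~Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).
\bibitem{BB} D.~Benois and K.~B\"uy\"ukboduk, \emph{Arithmetic of critical $p$-adic $L$-functions}, arXiv:2403.16076.
\bibitem{BC} J.~Bergdall and P.~Chojecki, \emph{An adjunction formula for the Emerton--Jacquet functor}, arXiv:1506.02151.
\bibitem{Br} C.~Breuil, \emph{Vers le socle localement analytique pour $\GL_n$ II}, Math. Ann. 361 (2015).
\bibitem{Car} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986).
\bibitem{CM} R.~Coleman and B.~Mazur, \emph{The eigencurve}, in: Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998.
\bibitem{Ding} Y.~Ding, \emph{A note on critical $p$-adic $L$-functions}, arXiv:1911.13022.
\bibitem{Em05} M.~Emerton, \emph{$p$-adic $L$-functions and unitary completions of representations of $p$-adic reductive groups}, Duke Math. J. 130 (2005).
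\bibitem{EmInt} M.~Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. 164 (2006).
\bibitem{EmI} M.~Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I. Construction and first properties}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
\bibitem{EmII} M.~Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups II. The relation to parabolic induction}, preprint.
\bibitem{KS} J.~Kohlhaase and B.~Schraen, \emph{Homological vanishing theorems for locally analytic representations}, Math. Ann. 353 (2012).
\bibitem{NT} J.~Newton and J.~Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, arXiv:1912.11265.
\bibitem{PS} R.~Pollack and G.~Stevens, \emph{Overconvergent modular symbols and $p$-adic $L$-functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
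\bibitem{Sch} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.
\bibitem{SW} M.~Strauch and Z.~Wu, \emph{Bernstein-Zelevinsky duality for locally analytic principal series representations}, arXiv:2501.04850.
\end{thebibliography}
\end{document}
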